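# Numerical and homological equivalence on abelian varieties in characteristic $p$, for abstract Weil cohomologies

Claude

*Autonomous unpublished manuscript*

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\mathbb F\subset k$ be the algebraic closure of $\mathbb F_p$. Chow groups $CH^a(X)$ have rational coefficients. Let $H$ be a Weil cohomology on smooth projective $k$-varieties, with coefficients in a field $F$ of characteristic zero [2, §3.3]. Thus $H(X)$ is finite-dimensional, lies in degrees $0,\dots,2\dim X$, and has Poincaré duality, a Künneth formula and cycle classes. Nothing is assumed about the behaviour of $H$ in families or under specialization.

A cycle whose class in $H$ vanishes is numerically trivial. The converse is the standard conjecture D for $H$.

For $X$ over $\mathbb F$, put $H(X)=H(X_k)$. Consider the following two properties, required for every smooth projective $X$ of dimension $n$ over $\mathbb F$.

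- *Weak Lefschetz over $\mathbb F$:* for a smooth hyperplane section $Y$ defined over $\mathbb F$, the map $H^j(X)\to H^j(Y)$ is bijective for $j<n-1$ and injective for $j=n-1$.
- *Hard Lefschetz over $\mathbb F$:* for an ample class $L$ on $X$ and $j\le n$, the map $L^{n-j}:H^j(X)\to H^{2n-j}(X)$ is bijective.

THEOREM 1. *Suppose that $H$ satisfies weak Lefschetz over $\mathbb F$ or hard Lefschetz over $\mathbb F$. Then numerical equivalence and $H$-homological equivalence coincide on every abelian variety over $k$.*

The hypothesis concerns only varieties over $\mathbb F$, whereas $k$ is arbitrary. The Lefschetz theorems are among Kleiman's axioms in [20], so the theorem applies to every Weil cohomology in that sense.

A Chow motive is *of abelian type* if it is a direct summand of a finite sum of twisted motives of abelian varieties or, equivalently, of products of curves.

COROLLARY 1. *For such an $H$, the two equivalences coincide on every $k$-variety whose Chow motive is of abelian type, in particular on products of curves.*

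COROLLARY 2. *For such an $H$ and any $\ell\ne p$, the graded tensor functors defined by $H$ and by $\ell$-adic cohomology on motives of abelian type become isomorphic over a field containing $F$ and $\mathbb Q_\ell$. All the standard conjectures hold for $H$ on abelian varieties over $k$.*

*Proof of the corollaries.* Correspondences preserve both equivalences, which gives Corollary 1. Hence both functors factor through motives of abelian type modulo numerical equivalence. After the usual change of signs, this is a semisimple Tannakian category [15]. The two functors induce the same grading on it (§1), and any two fibre functors become isomorphic after an extension of scalars [12, §1]. The standard conjectures therefore transfer from the $\ell$-adic case, where they are known [20], [22], [25]. ∎

Clozel [9] proved D for abelian varieties over $\mathbb F$ in $\ell$-adic cohomology, for a set of primes $\ell$ of positive density. Milne showed that the Hodge conjecture for CM abelian varieties implies the Tate conjecture for abelian varieties over finite fields [21]. He also showed that it implies D in $\ell$-adic cohomology, for every $\ell\neq p$ and every abelian variety over $k$ [22]. That case of the Hodge conjecture was proved in the recent preprint [25]; see the report [23]. By a theorem of Kahn [17], rational and numerical equivalence then agree on abelian varieties over $\mathbb F$, which settles D there for every $H$. We use these results as input.

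They do not give D for an abstract $H$ over a larger field. Rational and numerical equivalence differ there, and the $\ell$-adic argument uses specialization isomorphisms, which the axioms do not provide. We show instead that a power of the cycle extends to a homologically trivial cycle on a variety over $\mathbb F$. The idea of applying a Lefschetz theorem to the total space of a family goes back to Deligne's Principle B and André's deformation theorem [1]. For abstract Weil cohomologies on abelian varieties, see also [3]. Section 4 says what remains unproved.

## 1. Generalities on motives of abelian type

Fix $\ell\ne p$, and write $H^n_\ell$ for realization with coefficients in $\overline{\mathbb Q}_\ell$. Put $\langle a\rangle=(a)[2a]$, so that $\operatorname{Hom}(1,h(X)\langle a\rangle)=CH^a(X)$. Let $\Omega\supset\mathbb F$ be algebraically closed. We use three facts about Chow motives of abelian type over $\Omega$.

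**(A)** Numerically trivial endomorphisms are nilpotent [19]. Modulo numerical equivalence $\equiv$, the category is semisimple with finite-dimensional Hom spaces [15]. In particular, for each $d:Q\to Q'$ there is $e:Q'\to Q$ with $ded\equiv d$.

**(B)** A morphism is numerically trivial if and only if its $\ell$-adic realization vanishes ([22, §3] with [25, Theorem 1.1]).

**(C)** If $\Omega=\mathbb F$, a numerically trivial morphism is zero ([17] with [21], [25]).

The preprint [25] enters the proof of Theorem 1 only through (B) and (C).

Let $C$ be a smooth connected projective curve. A point $o\in C$ determines a decomposition $h(C)=1\oplus h^1(C)\oplus1\langle-1\rangle$. Multiplication by $[o]$ is $o_*o^*$. It vanishes on $h^1(C)$, and its projection to $h^1(C)\langle1\rangle$ is zero. Put

$$V_{m,a}=h^1(C)^{\otimes m}\langle a\rangle\subset h(C^m)\langle a\rangle .$$

A symmetric power of $h^1(C)$ vanishes [19], so its realization in any Weil cohomology is odd, hence lies in degree $1$. Thus $V_{m,a}$ is always realized in degree $m-2a$.

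Call $(C,o)$ *subcanonical* if $C$ has genus $g\ge2$ and $K_C=(2g-2)[o]$ in $CH^1(C)$.

LEMMA 1.1. *Every Chow motive of abelian type over $\Omega$ is a summand of a finite sum of motives $V_{m,a}$ attached to a single subcanonical curve.*

*Proof.* If $C$ dominates $C'$, then $h(C')$ is a summand of $h(C)$. Finitely many curves are dominated by one curve $C_0$, so it suffices to dominate $C_0$ by a subcanonical curve.

Choose $o_0\in C_0$ and $n\ge2$ prime to $p$. Since $\operatorname{Pic}^0(C_0)$ is divisible, there is a divisor class $B$ of arbitrarily large degree $\equiv-1\pmod n$ with $(n-1)B+nK_{C_0}\in\mathbb Z[o_0]$. Represent it by a reduced divisor missing $o_0$. The class $B+o_0$ is divisible by $n$, so it defines a cyclic cover $\pi:C\to C_0$ of degree $n$, totally ramified along $B+o_0$. Let $o$ lie over $o_0$. Then

$$K_C=\pi^*\bigl(K_{C_0}+(1-\tfrac1n)(B+o_0)\bigr)$$

is a positive rational multiple of $[o]$. ∎

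Let $S$ be a separated $\mathbb F$-scheme of finite type, or the spectrum of a field containing $\mathbb F$. Write $DM(S)$ for the category of constructible Beilinson motives [7]. It has the six operations and an $\ell$-adic realization $R_\ell$ commuting with them [8]. For $f:X\to S$ proper, put $h(X)=f_*1$. Objects, morphisms and equalities at a generic point spread out to an open neighbourhood. Over an algebraic closure they descend to a finite extension, and morphisms satisfy Galois descent [7, §14.3].

We use the bounded weight structure of Hébert and Bondarko [14], [6], normalized so that $[1]$ raises weights by one.

- The conditions "weights $\le w$" and "weights $\ge w$" are stable under extensions and summands.
- There is no nonzero morphism from weights $\le w$ to weights $\ge w+1$. Every $M$ lies in a triangle $M'\to M\to M''$ with $M'$ of weights $\le w$ and $M''$ of weights $\ge w+1$.
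- For $S$ of finite type, the objects of weight $0$, called *pure*, are the summands of finite sums of $h(Y)\langle a\rangle$, with $Y$ smooth over $\mathbb F$ and projective over $S$. Over $\Omega$ the pure objects are the Chow motives.
- The functors $f^*$ and $\otimes$ preserve weights $\le0$, and $f^!$ preserves weights $\ge0$.

LEMMA 1.2. *Let $M\in DM(S)$ have weights $\le0$.*

(a) *There is a morphism from $M$ to a pure object whose cone has weights $\le0$. If the cone of $\phi:M\to E$ has weights $\le0$, every morphism from $M$ to an object of weights $\ge0$ factors through $\phi$.*

(b) *Let $j:U\to S$ be open, with closed complement $i:Z\to S$, and let $P$ be pure. Every morphism $j^*M\to j^*P$ extends to $S$. A morphism $M\to P$ vanishing on $U$ factors as $M\to i_*Q\to P$, with $Q$ pure on $Z$.*

*Proof.* For (a), take the weight triangle with $w=-1$. Then $M''$ is an extension of $M'[1]$ by $M$, hence pure. The factorization holds because the fibre of $\phi$ has weights $\le-1$.

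For (b), the obstruction to extension lies in $\operatorname{Hom}(i^*M,i^!P[1])=0$. A morphism vanishing on $U$ comes from a morphism $i^*M\to i^!P$, to which (a) applies. ∎

Let $DM^{ab}(\Omega)$ be the thick subcategory generated by Chow motives of abelian type. It is stable under tensor products and duals. The weight structure restricts to it, and its pure objects are those Chow motives [5, §§4.3, 5.2]. Call $M\in DM(S)$ *of abelian type* if all its geometric fibres $M_{\bar y}$ lie in $DM^{ab}$.

Any finite diagram in $DM^{ab}(\Omega)$ is defined over a finitely generated field, so its realization has Frobenius weights. By Deligne's theorem [11] and dévissage:

$$(1.1)\qquad M\text{ of weights}\le w\ (\text{resp.}\ge w)\ \Longrightarrow\ H^n_\ell(M)\text{ of Frobenius weights}\le n+w\ (\text{resp.}\ge n+w).$$

LEMMA 1.3. *Let $M$ be of abelian type and $\theta\in\operatorname{End}(M)$. There is an idempotent $\epsilon\in\theta\,\mathbb Q[\theta]$ with $\theta^n\epsilon=\theta^n$ for large $n$. If an algebra homomorphism sends $\theta$ to an idempotent, it sends $\epsilon$ to the same idempotent.*

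*Proof.* It suffices to show that $\theta$ is algebraic over $\mathbb Q$. For Chow motives over $\Omega$ this follows from (A).

Suppose that $\theta$ is part of an endomorphism $(\theta',\theta,\theta'')$ of a triangle $M'\to M\to M''$, with $P'(\theta')=0$ and $P''(\theta'')=0$. Then $P''(\theta)$ factors through $M'$, so $P'(\theta)P''(\theta)=0$.

Every endomorphism extends to a weight triangle, since $\operatorname{Hom}(M',M'')=0$ there. Induction on the range of weights therefore treats $DM^{ab}(\Omega)$. Over $S$, a polynomial relation at a geometric generic point holds on a nonempty open set. Conclude by noetherian induction, using $j_!j^*M\to M\to i_*i^*M$. ∎

LEMMA 1.4. *Let $M\in DM^{ab}(\Omega)$ have weights $\le0$, with $H^n_\ell(M)=0$ for $n<0$. There are a subcanonical curve and a morphism*

$$\phi:M\to E=\bigoplus_\nu V_{m_\nu,a_\nu},\qquad m_\nu\ge2a_\nu,$$

*whose cone has weights $\le0$.*

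*Proof.* Choose a triangle $M\xrightarrow{q}Q\xrightarrow{\delta}N$ in $DM^{ab}(\Omega)$, with $Q$ pure and $N$ of weights $\le0$. Choose $q':N\to Q'$ in the same way, and put $d=q'\delta$. Take $e$ with $ded\equiv d$, and let $\epsilon$ be the idempotent attached to $ed$ by Lemma 1.3. Then $\epsilon\equiv ed$. Also $\epsilon q=0$, because $dq=0$.

Thus $q$ takes values in $Q_0=\ker\epsilon$. The cone of $M\to Q_0$ is a summand of $N$, so it has weights $\le0$.

On $Q_0$ the morphism $d$ is numerically trivial. By (B), $\delta$ maps $H^n_\ell(Q_0)$ into the kernel of $H^n_\ell(q')$. By (1.1), the former is pure of weight $n$ and the latter has weights $<n$. So $\delta$ vanishes on $H^n_\ell(Q_0)$, and $H^n_\ell(M)\to H^n_\ell(Q_0)$ is onto. In particular $H^n_\ell(Q_0)=0$ for $n<0$.

By Lemma 1.1, $Q_0$ is a summand of a sum $E'$ of motives $V_{m,a}$. Let $E$ be the sum of the terms with $m\ge2a$. The composite $Q_0\to E'\to E\to E'\to Q_0$ is the identity in $\ell$-adic cohomology, hence an automorphism by (A). So $Q_0\to E$ is split injective, and $M\to Q_0\to E$ has the required property. ∎

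## 2. Extension of algebraic cycles

Let $S$ be an integral projective $\mathbb F$-variety with function field $K$, and let $(C,o)$ be a subcanonical curve over $\overline K$. By the properness of the stack of stable curves [13] and de Jong's theorem [16, Theorem 4.1], we may replace $S$ by a projective alteration so that:

(2.1) *$S$ is smooth, $(C,o)$ is defined over $K$, and $C$ is the generic fibre of a stable curve $\mathcal C\to S$ which is smooth outside a strict normal crossings divisor $D$.*

The new function field may be taken to contain any prescribed finite extension of the old one. We assume (2.1) throughout this section.

Call a dense open set $U\subset S\setminus D$ *small* if the following conditions hold.

- Some ample line bundle $\mathcal O_S(1)$ is trivial on $U$.
- The point $o$ extends to a section over $U$, and $\omega_{\mathcal C/S}=(2g-2)[o]$ in $CH^1(\mathcal C_U)$.
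- The summand $h^1(C)$ extends to a summand of $h(\mathcal C_U)$ on which multiplication by $[o]$ vanishes.

Every sufficiently small dense open set qualifies. The motives $V_{m,a}$ are then defined over $U$, for all $m$ and $a$ at once.

LEMMA 2.1. *For each $m\ge0$ there is a smooth projective $\mathbb F$-variety $X_m$ over $S$, of dimension $m+\dim S$ and equal to the fibre power $\mathcal C^m$ over $S\setminus D$, with the following properties.*

(a) *The object $h(X_m)\in DM(S)$ is of abelian type.*

(b) *If $U$ is small, there is an ample class $L$ on $X_m$ whose restriction over $U$ is a multiple of $\sum_jp_j^*[o]$. In particular, multiplication by $L$ vanishes on $V_{m,a}$ over $U$.*

*Proof.* Étale locally at a node, $\mathcal C$ has equation $uv=t^\nu$, where $t^\nu$ is a monomial in local equations of the components of $D$. Hence $\mathcal C^m$ is étale locally smooth over a normal toric variety $\{u_jv_j=t^{\nu_j}\}$, with the preimage of $D$ as boundary. It is therefore log regular. By [24, Theorem 5.10], a log regular scheme has a log blow-up which is regular. Let $X_m\to\mathcal C^m$ be one. It is the normalized blow-up of an ideal that is locally generated by monomials and is the unit ideal over $S\setminus D$.

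Let $G$ be its exceptional Cartier divisor. Since $\omega_{\mathcal C/S}$ is relatively ample, the class

$$L=c\Bigl(\sum_jp_j^*\omega_{\mathcal C/S}+b\,\mathcal O_S(1)\Bigr)-G$$

is ample for suitable large $b$ and $c$. This proves (b).

For (a), let $\bar y$ be a geometric point of $S$. Stratify $\mathcal C^m_{\bar y}$ by the products $W=\prod W_j$, where each $W_j$ is a node or a connected component of the smooth locus of $\mathcal C_{\bar y}$.

One chart serves along all of $W$. Its monoid is generated by the equations of the components of $D$ through $\bar y$ and by the $u_j,v_j$ at the chosen nodes. Its nontrivial monomials vanish on $W$. As $W$ is connected, the ideal being blown up is given along $W$ by a fixed ideal of this monoid. The preimage of $W$ is thus the product of $W$ with the fibre of a toric morphism over the fixed point, and that fibre is a finite union of tori.

So the fibre of $X_m$ at $\bar y$ is stratified by products of smooth, possibly open, curves. Proper base change, localization and the Künneth formula give (a). ∎

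The next proposition constructs a motivic intersection complex. The method is that of Corti–Hanamura [10] and Wildeshaus [27], with the local intersection forms of de Cataldo and Migliorini. Lemmas 1.3 and 1.4 are also close to Wildeshaus's work.

PROPOSITION 2.2. *Let $m\ge2a$, and let $z:1\to V_{m,a}$ be a morphism over $K$ which is numerically trivial over $\overline K$. There are a pure $M\in DM(S)$ of abelian type with generic fibre $V_{m,a}$, and a morphism $\xi:1\to M$ extending $z$, such that $R_\ell M$ has no cohomology sheaves in negative degrees and $R_\ell\xi=0$.*

*Proof.* By Lemma 1.2(b), the projector onto $V_{m,a}$ extends to an endomorphism of $h(X_m)\langle a\rangle$. By Lemma 1.3, it extends to an idempotent. So $h(X_m)\langle a\rangle$ has summands with generic fibre $V_{m,a}$.

By the decomposition theorem [4, 5.3.8, 5.4.5], the realization of such a summand is a finite sum of shifted simple perverse sheaves. Choose $M$ for which their number is least, and write

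$$R_\ell M=IC(\mathcal V)[2a-m]\oplus B .$$

Here $\mathcal V$ is a local system on a dense open set $j:U\to S$, and $B$ is supported on a proper closed subset. We normalize $IC(\mathcal V)$ so that its cohomology sheaves lie in degrees $\ge0$, with $\mathcal H^0=j_*\mathcal V$. We claim that $B=0$.

Suppose not. Let $y$ be a generic point of the support of $B$, and let $t:T\to S$ be a smooth dense open subset of its closure. Consider the canonical morphism $u:t^!M\to t^*M$. At $\bar y$ its realization is an isomorphism on the summand $B$, so $H^n_\ell(u_{\bar y})\ne0$ for some $n$.

Put $N=(t^*M)_{\bar y}$ and $N'=(t^!M)_{\bar y}$. The object $N$ is of abelian type and has weights $\le0$. By duality on the smooth varieties $X_m$ and $T$, the object $N'$ is a summand of $h(X_m)_{\bar y}^\vee\langle b\rangle$ for some $b$. So $N'$ is of abelian type and has weights $\ge0$.

Choose $Q'\to N'$ with cone of weights $\ge1$, and $N\to Q$ with fibre of weights $\le-1$, where $Q,Q'$ are pure of abelian type. By (1.1), the image of $H^n_\ell(u_{\bar y})$ is pure of weight $n$. It is therefore covered by $H^n_\ell(Q')$ and injects into $H^n_\ell(Q)$. Thus the composite $u_0:Q'\to Q$ is nonzero on $H^n_\ell$.

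Take $e$ with $u_0eu_0\equiv u_0$. By (B), $u_0e$ acts on $H^n_\ell(Q)$ as a nonzero idempotent. So the composite $w:N\to Q\xrightarrow{e}Q'\to N'$ satisfies

$$\operatorname{tr}\bigl(uw\mid H^n_\ell(N)\bigr)\ne0 .$$

The finitely many Galois conjugates of $w$ give the same trace. After averaging them and shrinking $T$, we may regard $w$ as a morphism $t^*M\to t^!M$. On the complement of $\overline T\setminus T$, form the endomorphism

$$M\to t_*t^*M\xrightarrow{\ w\ }t_*t^!M\to M .$$

By Lemma 1.2(b), it extends to some $\theta\in\operatorname{End}(M)$. This endomorphism is zero at the generic point of $S$. Its fibre at $\bar y$ is $uw$, so $R_\ell\theta$ is not nilpotent. The idempotent $\epsilon$ of Lemma 1.3 is therefore generically zero, and $R_\ell\epsilon\ne0$. Then $\ker\epsilon$ contradicts the minimality of $M$. Hence $B=0$.

Extend $z$ to $\xi:1\to M$ by Lemma 1.2(b). Its realization lies in $H^{2a-m}(S,IC(\mathcal V))$. This group is zero if $m>2a$. If $m=2a$, it is $H^0(U,\mathcal V)$ and injects into the geometric generic stalk, where the class of $z$ vanishes by (B). ∎

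## 3. Induction on the base; proof of Theorem 1

Let $\sim$ be an adequate equivalence relation on cycles on smooth projective $\mathbb F$-varieties. Assume the following.

**(L)** *If $L$ is ample on $X$, $\alpha\in CH^a(X)$, $2a<\dim X$ and $L\alpha\sim0$, then $\alpha\sim0$.*

Let $s:S\to\operatorname{Spec}\mathbb F$ be projective, possibly singular or reducible. If $P\in DM(S)$ is pure, then $s_*P$ is a Chow motive and $\operatorname{Hom}(1,P)=\operatorname{Hom}(1,s_*P)$. So the relation $\beta\sim0$ makes sense for $\beta:1\to P$, and it is preserved by morphisms of pure objects.

Call $\xi:1\to M$ *null* if $\theta\xi\sim0$ for every morphism $\theta$ from $M$ to a pure object. If $\xi^{\otimes N}$ is null, so are all higher powers, since they factor through it.

LEMMA 3.1. *Let $g:S'\to S$ be a surjective morphism of projective $\mathbb F$-schemes. If $g^*\xi$ is null, so is $\xi$.*

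*Proof.* It suffices to test $\theta:M\to h(Y)\langle a\rangle$, with $Y$ smooth, connected and projective. By [16], there is a smooth projective alteration $\pi:Y'\to Y$ whose map to $S$ factors through $S'$. By adjunction, $\pi^*(\theta\xi)$ is the image of $g^*\xi$ under a morphism to the pure object $h(Y')\langle a\rangle$ of $DM(S')$. Hence $\pi^*(\theta\xi)\sim0$. Apply $\pi_*$ and divide by the degree. ∎

PROPOSITION 3.2. *Let $S$ be projective over $\mathbb F$. Let $M\in DM(S)$ be of abelian type and of weights $\le0$, and suppose that $R_\ell M$ has no cohomology sheaves in negative degrees. If $\xi:1\to M$ satisfies $R_\ell\xi=0$, then some tensor power of $\xi$ is null.*

*Proof.* We use induction on $r=\dim S$. The hypotheses are stable under pullback. By Lemma 3.1, we may assume that $S$ is integral, and we may replace it by any projective alteration.

If $r=0$, then $S=\operatorname{Spec}\mathbb F$. Take $\phi:M\to E$ as in Lemma 1.4. By (B) and (C), $\phi\xi=0$. Every morphism from $M$ to a pure object factors through $\phi$, so $\xi$ is null.

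Let $r\ge1$, and apply Lemma 1.4 to the geometric generic fibre of $M$. After an alteration, we may assume (2.1) for the resulting curve, and that $\phi$ is defined on a small open set $U$:

$$\phi:M|_U\to E=\bigoplus_\nu V_{m_\nu,a_\nu},\qquad m_\nu\ge2a_\nu .$$

We may also assume that its cone has weights $\le0$ on $U$. Indeed, at the geometric generic point the cone is an iterated extension of objects $Q[-n]$, with $Q$ a Chow motive and $n\ge0$, and this description spreads out.

Let $i:Z\to S$ be the complement of $U$. By induction, $i^*\xi^{\otimes N}$ is null for some $N$. The object $E^{\otimes N}$ is again a sum of motives $V_{m,a}$ with $m\ge2a$. The cone of $\phi^{\otimes N}$ is an iterated extension of the objects $E^{\otimes b}\otimes\operatorname{cone}(\phi)\otimes M|_U^{\otimes(N-1-b)}$, so it has weights $\le0$. We may therefore replace $M,\xi,E,\phi$ by their $N$-th tensor powers *without changing $U$*. Now $i^*\xi$ is null, and we show that $\xi$ is null.

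First observe:

$$(3.1)\qquad P\text{ pure},\quad\theta:M\to P,\quad\theta|_U=0\quad\Longrightarrow\quad\theta\xi\sim0 .$$

Indeed, by Lemma 1.2(b), $\theta$ factors through $i_*Q$ with $Q$ pure on $Z$. The object $i_*Q$ is pure. The composite $1\to M\to i_*Q$ is $\sim0$ because $i^*\xi$ is null.

Put $P_1=\bigoplus_\nu h(X_{m_\nu})\langle a_\nu\rangle$, so that $E$ is a summand of $P_1|_U$. By Lemma 1.2(b), $\phi$ extends to a morphism $\Phi=(\Phi_\nu):M\to P_1$. Consider the cycles

$$\alpha_\nu=\Phi_\nu\xi\in CH^{a_\nu}(X_{m_\nu}).$$

For the ample class $L$ of Lemma 2.1(b), the morphism $L\circ\Phi_\nu$ vanishes on $U$. Hence $L\alpha_\nu\sim0$ by (3.1). Since

$$2a_\nu\le m_\nu<m_\nu+r=\dim X_{m_\nu},$$

property (L) gives $\alpha_\nu\sim0$. Thus $\Phi\xi\sim0$.

Finally, let $\theta:M\to P$ be any morphism to a pure object. By Lemma 1.2(a), $\theta|_U$ factors through $\phi$, hence through $\Phi|_U$. By Lemma 1.2(b), there is therefore $\Psi:P_1\to P$ such that $\theta-\Psi\Phi$ vanishes on $U$. Then (3.1) gives $\theta\xi\sim\Psi\Phi\xi\sim0$. ∎

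COROLLARY 3.3. *Let $(C,o)$ be a subcanonical curve over $k$, let $m\ge2a$, and let $z\in\operatorname{Hom}(1,V_{m,a})\subset CH^a(C^m)$ be numerically trivial. There are an integer $N\ge1$, a smooth projective $\mathbb F$-variety $Y$, a morphism $\iota:C^{mN}\to Y_k$, and a cycle $\alpha\sim0$ on $Y$ such that $\iota^*\alpha_k=z^{\times N}$.*

*Proof.* The data descend to the function field $K\subset k$ of a projective $\mathbb F$-variety $S$. Finite extensions of $K$ embed in $k$, so we may assume (2.1). Take $\xi:1\to M$ from Proposition 2.2. By Proposition 3.2, some $\xi^{\otimes N}$ is null.

Put $Y=X_{mN}$. By Lemma 1.2(b), the inclusion $V_{m,a}^{\otimes N}\subset h(C^{mN})\langle aN\rangle$ extends to $\theta:M^{\otimes N}\to h(Y)\langle aN\rangle$. The cycle $\alpha=\theta\xi^{\otimes N}$ is $\sim0$ and restricts to $z^{\times N}$ on the generic fibre. Let $\iota$ be the inclusion of the fibre of $Y_k$ over the $k$-point of $S$ given by $K\subset k$. ∎

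*Proof of Theorem 1.* Katz and Messing proved that, over finite fields, a cohomology theory with Poincaré duality, the trace formula for Frobenius and weak Lefschetz also satisfies hard Lefschetz [18, Corollary 1 to Theorem 1]. The trace formula follows from the Weil axioms. So in either case $H$ satisfies hard Lefschetz over $\mathbb F$. Consequently $H$-homological equivalence on $\mathbb F$-varieties has property (L). Take it for $\sim$.

By Lemma 1.1, it suffices to show that a numerically trivial $z:1\to V_{m,a}$ over $k$ has zero class in $H$. If $m\ne2a$, this holds because $H(V_{m,a})$ lies in degree $m-2a$. If $m=2a$, Corollary 3.3 gives

$$\operatorname{cl}_H(z)^{\otimes N}=\iota^*\operatorname{cl}_H(\alpha_k)=0 .$$

Since $F$ is a field, $\operatorname{cl}_H(z)=0$. ∎

## 4. Relation with the nilpotence conjecture

A cycle $z$ is *smash-nilpotent* if $z^{\times N}=0$ in the Chow group for some $N$. This defines an adequate equivalence relation $\sim_\otimes$.

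CONJECTURE 4.1 (Voevodsky [26]). *Every numerically trivial cycle is smash-nilpotent.*

For abelian varieties, this would give Theorem 1 with no Lefschetz hypothesis and in every characteristic. We prove neither of these extensions. In characteristic zero, the induction has no starting point corresponding to (C). In characteristic $p$, it reduces the conjecture for abelian varieties to a Lefschetz statement over $\mathbb F$.

PROPOSITION 4.2. *Suppose that*

$$L^{n-2a}:CH^a(X)/{\sim_\otimes}\longrightarrow CH^{n-a}(X)/{\sim_\otimes}$$

*is bijective for every smooth projective $X$ of dimension $n$ over $\mathbb F$, every ample $L$ and every $a\le n/2$. Then Conjecture 4.1 holds for all abelian varieties over $k$.*

*Proof.* By Lemma 1.1, it suffices to consider a numerically trivial $z:1\to V_{m,a}$. The relation $\sim_\otimes$ satisfies (L), so Corollary 3.3 treats the case $m\ge2a$.

If $m<2a$, descend the data to a base $S$ satisfying (2.1), and choose $N$ with $N(2a-m)>\dim S$. Extend $z^{\times N}$ by Zariski closure to $\alpha\in CH^{aN}(X_{mN})$. Since $2aN>\dim X_{mN}$, the hypothesis gives $\alpha\sim_\otimes L\beta$ for some $\beta$, with $L$ as in Lemma 2.1(b).

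Restrict to $C^{mN}$ and apply the projector onto $h^1(C)^{\otimes mN}$. It fixes $z^{\times N}$ and kills every multiple of any $p_j^*[o]$. Hence $z^{\times N}\sim_\otimes0$, and $z$ is smash-nilpotent. ∎
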